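\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Unique or normal expansions]{On bases in which every number has a unique or a normal expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A63, 11K16, 28A80}
\keywords{Beta-expansion, non-integer base, normal expansion, universal expansion}

\begin{abstract}
For $q\in(1,2)$, a $q$-expansion of $x$ is a sequence $(a_i)\in\{0,1\}^{\mathbb N}$ with $x=\sum_{i\geq1}a_iq^{-i}$. We prove that in every rational or transcendental base below the Komornik--Loreti constant $q_{KL}\approx1.78723$, each $x\in[0,\frac1{q-1}]$ has either exactly one expansion or a normal expansion. For instance, every $x\in(0,2)$ has a normal expansion in base $3/2$. This is a special case of a classification. Consider the property that every $x$ with more than one expansion has a $\mu$-generic expansion for every shift-invariant measure $\mu$ of entropy at least $\log q$. We show that it holds if and only if no number has exactly $2$ or exactly $\aleph_0$ expansions and $q$ is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$. We also obtain the optimal lower bound for the Hausdorff dimension of the set of $\mu$-generic expansions of $x$. No Diophantine condition is imposed on $q$, and there is no exceptional set of $x$.
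\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(1,2)$, and put $M=\frac1{q-1}$ and $I_q=[0,M]$. A sequence $(a_i)\in\{0,1\}^{\mathbb N}$ is a \textit{$q$-expansion} of $x$ if
\[
x=\sum_{i=1}^\infty\frac{a_i}{q^i}.
\]
The subject goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. We write $\Sigma_q(x)$ for the set of $q$-expansions of $x$, which is nonempty exactly when $x\in I_q$, and $U_q$ for the set of $x$ with only one expansion. For $k\in\mathbb N\cup\{\aleph_0\}$, let $\cB_k$ be the set of bases in which some $x\in(0,M)$ has exactly $k$ expansions.

In small bases a number with two expansions tends to have very many. Erd\H{o}s, Jo\'o and Komornik \cite{EJK} proved that below the golden ratio every $x\in(0,M)$ has a continuum of them. Sidorov \cite{Sid09} found that $\min\cB_2\approx1.71064$, and Baker \cite{Baker15} proved that the golden ratio is the only element of $\cB_{\aleph_0}$ below $q_{\aleph_0}\approx1.64541$. Baker deduced that for $q\in(\frac{1+\sqrt5}2,q_{\aleph_0})$ each $\Sigma_q(x)$ is a singleton or uncountable.

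Our subject is what this uncountable set contains. An expansion is \textit{universal} if every finite word occurs in it, and \textit{normal} if every word of length $n$ occurs with frequency $2^{-n}$. The general problem of deciding when \emph{every} $x$ has an expansion with a given property is put forward in \cite{BakerExc}. The closest earlier results are collected below. Dimensions in $\{0,1\}^{\mathbb N}$ refer to the metric in which a cylinder of length $n$ has diameter $2^{-n}$.

\begin{thm}\label{known}
\begin{itemize}
\item If $q\leq2^{1/3}$, or if $q<\sqrt2$ and $q^2$ is not a Pisot number, then every $x\in(0,M)$ has a universal expansion \cite{EK,AK,Feng}.
\item If $q\leq1.80194\ldots$, then every $x\in(0,M)$ has an expansion in which the digit $1$ has frequency $\frac12$. If $q<\frac{1+\sqrt5}2$, all frequencies close enough to $\frac12$ occur as well \cite{BakerDigit,BakerKong}.
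\item If $q<\frac{1+\sqrt5}2$, then $\dim_H\Sigma_q(x)$ is bounded away from zero on $(0,M)$ \cite{FS,Baker12}.
\item For almost every $q$, almost every $x$ has a normal expansion \cite{Sid03}.
\end{itemize}
\end{thm}

Let $\mu$ be a shift-invariant probability measure on $\{0,1\}^{\mathbb N}$, and let $h(\mu)$ be its entropy. A sequence is \textit{$\mu$-generic} if each word $v$ occurs in it with frequency $\mu([v])$. Let $\Sigma_q(x,\mu)$ be the set of $\mu$-generic expansions of $x$. If $h(\mu)<\log q$, a counting argument shows that $\Sigma_q(x,\mu)$ is empty for almost every $x$. Our main theorem determines the bases in which this and uniqueness are the only obstructions. We say that $q$ has \textit{height one} if it is a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$.

\begin{thm}\label{main}
For $q\in(1,2)$ the following are equivalent.
\begin{enumerate}
\item $q\notin\cB_2\cup\cB_{\aleph_0}$, and $q$ does not have height one.
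\item Every $x\in I_q\setminus U_q$ has a $\mu$-generic expansion for every shift-invariant probability measure $\mu$ with $h(\mu)\geq\log q$.
\end{enumerate}
When these hold, all such $x$ and $\mu$ satisfy
\begin{equation}\label{dim}
\dim_H\Sigma_q(x,\mu)\geq\frac{h(\mu)-\log q}{\log2}.
\end{equation}
\end{thm}

For each $\mu$, the bound \eqref{dim} is an equality for almost every $x$. By \cite{Sid09,Baker15}, condition (1) holds for every $q<q_{\aleph_0}$ that does not have height one. It also holds for all but countably many bases below the Komornik--Loreti constant $q_{KL}\approx1.78723$, the least base in which $1$ has a unique expansion \cite{KL}.

\begin{cor}\label{KLcor}
Suppose that $q\in(1,q_{KL})$ is not an algebraic integer. Then the conditions of Theorem \ref{main} hold. In particular, each $x\in I_q$ either has a unique expansion, or has a set of normal expansions of Hausdorff dimension at least $1-\log_2q$. If $q<\frac{1+\sqrt5}2$, the second alternative holds for every $x\in(0,M)$.
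\end{cor}

Both thresholds are optimal. Above the golden ratio the sequence $(01)^\infty$ is a unique expansion. The base $q_{KL}$ is transcendental \cite{AC}, and in this base $1/q_{KL}$ has exactly two expansions, $10^\infty$ and the Thue--Morse sequence. To our knowledge, even the existence of universal expansions for all $x\in(0,2)$ was open in base $3/2$.

Here is an outline of the proof. If $q\notin\cB_2\cup\cB_{\aleph_0}$, a point outside $U_q$ has exponentially many prefixes. Many of these have nearly the same value, and the values are distinct because $q$ does not have height one. Exchanging two such words has almost no effect on the orbit until a much later time, so we can postpone the choice between them. When many postponed choices take effect together, they spread the orbit out like a Gaussian. We may then append any block of digits we wish and keep the expected proportion of the prefixes. We show that this happens for a proportion of the time which does not depend on the block length. Feeding the construction back into itself brings that proportion close to one.

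Using close pairs of words as small translations is an idea from \cite{EK,FHOR}. Gaussian smoothing by many independent contributions is central to the work of Hochman \cite{Hochman} and Varj\'u \cite{Varju} on self-similar measures. The recent proofs of the exact overlaps conjecture \cite{OpenAI,KK} removed separation hypotheses from the dimension formula for these measures. Proposition \ref{scales} below has the same purpose, and we claim no priority for its underlying idea. Those theorems describe typical points of a measure and are not used here. The main new ingredient is the construction in Section \ref{proof}, which works for an arbitrary $x$.

Section \ref{prelim} contains a branching lemma and an estimate on the scales at which words separate. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{general} we prove Corollary \ref{KLcor} and give applications to digit frequencies, growth rates and Bernoulli convolutions. Section \ref{open} lists some questions.

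\section{Preliminaries}\label{prelim}

For a word $w=w_1\cdots w_n$ and $y\in\mathbb R$, put
\[
\pi(w)=\sum_{i=1}^nw_iq^{-i},\qquad T_w(y)=q^n(y-\pi(w)).
\]
Then $T_{uv}=T_v\circ T_u$, and $w$ is a prefix of an expansion of $y$ if and only if $T_w(y)\in I_q$. We call $\pi(w)$ the \textit{value} of $w$, and we say that $w$ maps $y$ to $T_w(y)$. For a set $C$ of words of equal length, $\pi(C)$ denotes the mean of their values. The base $q$ has height one exactly when two different words of equal length have the same value.

Both first digits are available precisely on the switch region $S_q=[\frac1q,\frac Mq]$. Thus every $x\in I_q\setminus U_q$ is mapped into $S_q$ by some word. The closed $\eta$-neighbourhood of a set $E$ is written $E_\eta$. Logarithms without a subscript are natural.

Call a word $w$ \textit{$\epsilon$-typical} for $\mu$ if, for each word $v$ with $|v|\leq1/\epsilon$, the number of occurrences of $v$ in $w$ is within $\epsilon|w|$ of $\mu([v])|w|$. Let $t_n(\mu,\epsilon)$ be the number of such words of length $n$. For every shift-invariant $\mu$,
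\begin{equation}\label{types}
\inf_{\epsilon>0}\liminf_{n\to\infty}\frac{\log t_n(\mu,\epsilon)}n=\inf_{\epsilon>0}\limsup_{n\to\infty}\frac{\log t_n(\mu,\epsilon)}n=h(\mu).
\end{equation}
This is the process-level large deviation principle for fair coin tossing \cite[Section 6.5]{DZ}.

\subsection{Uniform branching}

\begin{lemma}\label{branch}
Suppose that $q\notin\cB_2\cup\cB_{\aleph_0}$. Then there are a compact set $E$ with $S_q\subseteq E\subseteq I_q$, a number $\eta\in(0,1)$ and an integer $k_0\geq1$ such that each $y\in E_\eta$ is mapped into $E$ by at least two words of length $k_0$. In particular $E_\eta\subseteq I_q$.
\end{lemma}

\begin{proof}
Let $y\in S_q$. If $\Sigma_q(y)$ were finite, we could take a longest word $w$ that begins two different expansions of $y$, and $T_w(y)$ would have exactly two expansions. Since also $q\notin\cB_{\aleph_0}$, the set $\Sigma_q(y)$ is uncountable.

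While an orbit avoids the interior of $S_q$, its next digit is forced except at the endpoints of $S_q$. At an endpoint, one of the two digits leads to $0$ or $M$, after which all digits are forced. Hence only countably many expansions of $y$ have an orbit that enters the interior of $S_q$ finitely often. So there are two words, neither a prefix of the other, that map $y$ into the interior of $S_q$. The same words work for all points near $y$. By compactness there are $n_0$ and $\eta_0\in(0,1)$ such that every point within $\eta_0$ of $S_q$ is mapped into $S_q$ by two words of length at most $n_0$, neither a prefix of the other.

Let $E$ be the set of points mapped into $S_q$ by a word of length between $0$ and $n_0$. Put $\eta=\eta_0q^{-n_0}$ and $k_0=2n_0$. Each $y\in E_\eta$ is mapped into $S_q$ by two words of length at most $k_0$, neither a prefix of the other. Each point of $E$ is mapped into $E$ by some single digit, so both words can be extended to length $k_0$.
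\end{proof}

\subsection{The scales at which words separate}

Let $V_n=\{\pi(w):w\in\{0,1\}^n\}$. For $a\leq b\leq\infty$, let $B_n(a,b)$ be the largest size of a subset of $V_n$ in which all distances between distinct points lie in $[q^{-b},q^{-a}]$. For algebraic $q$ the points of $V_n$ are exponentially separated \cite{Garsia}, and the next proposition is immediate. In general it replaces this separation.

\begin{prop}\label{scales}
Let $q\in(1,2)$ and $\epsilon>0$. There is $K\in\mathbb N$ with the following property. For every large $n$ there is a union $\cT_n$ of at most $K$ closed intervals of length $n$ such that
\[
B_n(a,b)\leq e^{\epsilon n/(K+1)}\quad\text{whenever }(a,b)\cap\cT_n=\emptyset.
\]
\end{prop}

Let $X$ be a real random variable with finitely many values, and let $Z$ be an independent standard Gaussian. Define
\[
v_X(t)=q^{2t}\,\E\big[\Var(X\mid X+q^{-t}Z)\big].
\]
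The expectation is the least mean square error with which $X$ can be estimated from $X+q^{-t}Z$. Therefore
\[
v_X(t)\leq q^{2t}\Var X\qquad\text{and}\qquad v_{q^{-s}X}(t+s)=v_X(t).
\]
Extra information can only reduce this error. So conditioning on a variable independent of the noise does not increase $v_X(t)$ on average. In particular $v_{X+Y}\geq v_X$ when $X$ and $Y$ are independent. Finally, the Shannon entropy of $X$ is given by the identity of Guo, Shamai and Verd\'u \cite{GSV}, which in our variables reads
\begin{equation}\label{GSV}
H(X)=\log q\int_{-\infty}^\infty v_X(t)\,dt.
\end{equation}

\begin{lemma}\label{amplify}
There is an absolute constant $c_0>0$ with the following property. Let $0<\xi\leq1$, put $s_\xi=\frac12\log_q(100/\xi)$, and let $Y$ be a sum of $\lceil200\xi^{-2}\rceil$ independent copies of $X$. If $v_X(t)\geq\xi$ and $|t'-t|\leq1$, then $v_Y(t'-s_\xi)\geq c_0$.
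\end{lemma}

\begin{proof}
After rescaling we may take $t=0$. Write $v=v_X(0)$ and $L=100/\xi$. Given $X+Z$, let $X'$ be a conditionally independent copy of $X$, and put $D=|X-X'|/2$. The pair $(X,X')$ is exchangeable, and $\E D^2=v/2$. The variable $Z'=X+Z-X'$ is standard Gaussian and $D=|Z-Z'|/2$, so $\E D^4\leq3$.

Take $r=\lceil2L/v\rceil\leq\lceil200\xi^{-2}\rceil$ independent copies $(X_i,X_i',D_i)$. The sum $\sum D_i^2$ has mean in $[L,L+1]$ and variance at most $3r\leq L^2/16$. By Chebyshev's inequality it lies in $[L/2,2L]$ with probability at least $3/4$.

Condition on the unordered pairs $\{X_i,X_i'\}$. Then $q^{t'-s_\xi}\sum X_i$ is a translate of
\[
W=q^{t'}L^{-1/2}\sum\pm D_i,
\]
where the signs are independent and fair. With probability at least $3/4$, the variance of $W$ lies in $[1/8,8]$. It suffices to bound $v_W(0)$ from below in that case.

Let $W'$ be an independent copy of $W$, let $\Delta=W-W'$, and let $\varphi$ be the standard Gaussian density. Using $\varphi\leq1$ and then Jensen's inequality, we get
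\begin{align*}
v_W(0)&=\frac12\int\frac{\E[\Delta^2\varphi(z-W)\varphi(z-W')]}{\E\,\varphi(z-W)}\,dz\\
&\geq\frac18\,\E\big[\Delta^2e^{-\Delta^2/4}\big]\geq\frac{\E\Delta^2}8\exp\Big(-\frac{\E\Delta^4}{4\,\E\Delta^2}\Big).
\end{align*}
Here $\E\Delta^2\in[1/4,16]$. Also $\E\Delta^4\leq3(\E\Delta^2)^2$, since $\Delta$ is a sum with independent fair signs. This gives an absolute lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scales}]
For $i\in\mathbb Z$ put $\bar v_X(i)=\int_i^{i+1}v_X$, and let $R_\xi(X)=\{i:\bar v_X(i)\geq\xi\}$. We first show that any $X_1,\ldots,X_r$ with values in $V_n$ satisfy
\begin{equation}\label{capacity}
\#\bigcup_{j=1}^rR_\xi(X_j)\leq An\log(2r/\xi)\qquad(0<\xi\leq1),
\end{equation}
where $A=8/(c_0\log q)$. Let $Y$ be the sum of $\lceil200\xi^{-2}\rceil$ copies of each $X_j$, all independent. Adding digit by digit shows that $Y$ takes at most $(202r\xi^{-2})^n\leq(2r/\xi)^{8n}$ values. By Lemma \ref{amplify}, $v_Y\geq c_0$ on $[i-s_\xi,i+1-s_\xi]$ for every $i$ in the union. Now \eqref{capacity} follows from \eqref{GSV}.

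The case $r=1$ shows that every $X$ with values in $V_n$ satisfies
\begin{equation}\label{small}
\sum_{i\notin R_\xi(X)}\bar v_X(i)\leq\int_0^\xi\#R_\zeta(X)\,d\zeta\leq An\xi\big(1+\log(2/\xi)\big).
\end{equation}

Next we find one set of scales that serves for all $X$. Choose $X_1,X_2,\ldots$ with values in $V_{2n}$, for as long as possible, so that each $R_\xi(X_j)$ has more than $\xi n$ elements outside the earlier ones. If $r$ choices are possible, then $r\xi\leq2A\log(2r/\xi)$ by \eqref{capacity}. For small $\xi$ this fails at $r=\lceil\xi^{-2}\rceil$. So the process stops, and the union $R$ of the chosen sets satisfies
\[
\#R\leq6An\log(2/\xi),\qquad\#(R_\xi(X)\setminus R)\leq\xi n
\]
for every $X$ with values in $V_{2n}$.

Call $j\in\mathbb Z$ heavy if $(jn,(j+2)n]$ contains at least $n/2$ elements of $R$. There are at most $K=\lceil24A\log(2/\xi)\rceil$ heavy $j$. Let $\cT_n$ be the union of the corresponding intervals $[jn,(j+1)n]$.

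Let $X$ take values in $V_n$. For $s=1,\ldots,n$, the set $R_\xi(X)+s=R_\xi(q^{-s}X)$ has at most $\xi n$ elements outside $R$. If $i\in[jn,(j+1)n)$ and $j$ is not heavy, then $i+s\notin R$ for more than half of these $s$. Hence $R_\xi(X)$ contains at most $2\xi n$ such $i$. We have $v_X\leq1$, as the observation itself is an estimate of $X$. Together with \eqref{small} this gives
\[
\int_{\mathbb R\setminus\cT_n}v_X\leq n\xi\big(2+A+A\log(2/\xi)\big)\leq\frac{\epsilon n}{2(K+1)},
\]
once $\xi$ is fixed small enough. Such a choice is possible because $\xi\log^2(2/\xi)\to0$.

Finally, let $X$ be uniform on a set that realises $B_n(a,b)$. Then $v_X(t)\leq q^{2(t-a)}$. If $b<\infty$, estimating $X$ by the point of the set nearest to the observation gives
\[
v_X(t)\leq4\,\E\big[Z^2;\,|Z|\geq q^{t-b}/2\big]\leq48q^{-2(t-b)}.
\]
By \eqref{GSV}, $\log B_n(a,b)\leq25+\int_a^bv_X$. The proposition follows for large $n$.
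\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first show that (1) implies (2) and \eqref{dim}. The converse is short and comes last.

\subsection{Proof that (1) implies (2)}

Assume (1), and fix $E$, $\eta$ and $k_0$ from Lemma \ref{branch}. Let $\mathcal A\subseteq\{0,1\}^\ell$ be a set of words with
\[
\#\mathcal A=e^{\theta\ell}q^\ell,\qquad\theta>0.
\]
If $\ell$ divides $|w|$, cut $w$ into consecutive pieces of length $\ell$, and let $g(w)$ be the total length of the pieces that belong to $\mathcal A$. Put
\[
c=\min\Big\{\frac\theta2,\frac{\log2}{k_0}\Big\},\qquad\gamma(p)=(1-p)c+p\theta.
\]

Let $k$ be a positive multiple of $\ell$. We say that $p\in[0,1]$ is \textit{attained at length $k$} if, for every $y\in E_\eta$,
\[
\#\big\{w\in\{0,1\}^k:T_w(y)\in E,\ g(w)\geq pk\big\}\geq e^{\gamma(p)k}.
\]
By concatenation, $p$ is then attained at every multiple of $k$. Lemma \ref{branch} shows that $0$ is attained at length $k_0\ell$.

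\begin{prop}\label{boost}
There is $\omega\in(0,1)$ such that if $p<1$ is attained at some length, then so is $p+\omega(1-p)$. Consequently, values of $p$ arbitrarily close to $1$ are attained.
\end{prop}

The proof occupies Sections \ref{constants}--\ref{often}.

\subsubsection{Choice of constants}\label{constants}

Let $K$ be given by Proposition \ref{scales} with $\epsilon=c/8$. Let $\alpha\leq c/(16K)$ be the reciprocal of a positive integer, and put
\[
\kappa=\frac c{256K},\qquad\sigma=\frac{\eta\sqrt\kappa}2,\qquad\omega=\frac{\alpha\kappa}2.
\]
Choose $c_1\in(0,\frac12]$ so that every centred Gaussian with variance in $[\sigma^2,2\sigma^2]$ has density at least $4c_1/|S_q|$ on $[-M,M]$. None of these constants depends on $p$.

Now suppose that $p<1$ is attained. Choose $k$ so that $p$ is attained at length $\alpha k$, and hence at lengths $(1-\alpha)k$ and $k$. We take $k$ so large that $\beta:=q^k\geq2$ and
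\begin{equation}\label{klarge}
\log2+2K\log5<\frac{ck}8,\qquad\log\frac2{c_1}\leq k\min\Big\{\frac c4,\ \omega(1-p)(\theta-c)\Big\}.
\end{equation}
Then choose an integer $J$ so large that
\begin{equation}\label{Jlarge}
\delta:=\frac\eta{2\sqrt{KJ}}\leq\frac{c_1\sigma}{\beta^2}.
\end{equation}
We write $\rho_\tau=\delta\beta^{-\tau}$. A \textit{block} consists of $k$ digits, and time is measured in blocks.

\subsubsection{Construction of the classes}

We group long words into classes. Each class is a complete binary tree of choices, and a choice made at age $\tau$ changes the value by at most $\rho_\tau$.

\begin{lemma}\label{classes}
Let $\Lambda\geq0$ be an integer. For every sufficiently large $m$ there are an integer $\Lambda'>m+\Lambda$, a set $O$ of integers in $[m+\Lambda+J,\Lambda')$, and partitions $\cC_\tau$ of $\{0,1\}^{km}$ for $\tau\geq m+\Lambda$, with the following properties.
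\begin{enumerate}
\item[(a)] Each residue class modulo $m$ contains at most $2K$ elements of $O$.
\item[(b)] The function $g$ is constant on each class. For $\tau\geq\Lambda'$ all classes are singletons.
\item[(c)] Each $C\in\cC_\tau$ either belongs to $\cC_{\tau+1}$ or \emph{splits}. The latter means that $\tau\in O$ and that $C$ is the union of two classes $C',C''\in\cC_{\tau+1}$ of equal size with
\begin{equation}\label{split}
\beta^\alpha\rho_{\tau+1}\leq|\pi(C')-\pi(C'')|\leq\rho_\tau.
\end{equation}
\item[(d)] Call a word \emph{poor} if its class in $\cC_{m+\Lambda}$ has fewer than $2^{cm/8}$ elements. Any interval of length $3M\beta^{-m}$ contains the values of at most $e^{ckm/2}$ poor words.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau_1=m+\Lambda+J$ and $b_\tau=\log_q(1/\rho_\tau)$, so that $b_{\tau+1}=b_\tau+k$. Let $O$ be the set of $\tau\geq\tau_1$ for which $[b_\tau,b_{\tau+1}]$ meets $\cT_{km}$. It is a union of at most $K$ runs, each of at most $m+2\leq2m$ consecutive integers. This gives (a). Let $\Lambda'$ exceed $\tau_1$ and all elements of $O$.

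We define the partitions by downward induction, starting from singletons for $\tau\geq\Lambda'$. If $\tau\notin O$, let $\cC_\tau=\cC_{\tau+1}$. If $\tau\in O$, consider the pairs of classes in $\cC_{\tau+1}$ that have equal size, have the same value of $g$, and satisfy \eqref{split}. Choose a maximal family of disjoint such pairs, and merge each chosen pair. Then (b) and (c) hold, and every class has size a power of $2$. Summing \eqref{split} gives
\begin{equation}\label{radius}
|\pi(w)-\pi(C)|\leq\rho_\tau\qquad(w\in C\in\cC_\tau).
\end{equation}

It remains to prove (d). Let $\Phi_\tau$ be the least number with the following property. For each $i\geq0$, each value of $g$, and each closed interval of length $\rho_\tau$, at most $\Phi_\tau\beta^i$ classes of $\cC_\tau$ have size $2^i$, that value of $g$, and mean value in that interval. We bound such a collection of classes in three cases.

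Suppose that $\tau\in O$. By maximality, the means of the classes in the collection that do not split are within $\beta^\alpha\rho_{\tau+1}$ of one another. So there are at most $2\beta^\alpha\Phi_{\tau+1}\beta^i$ of them. The halves of those that split have size $2^{i-1}$, and their means lie in an interval of length $2\rho_\tau$. So there are at most $3\beta\,\Phi_{\tau+1}\beta^{i-1}$ of these. Hence
\[
\Phi_\tau\leq5\beta^\alpha\Phi_{\tau+1}.
\]

Suppose that $\tau_1\leq\tau<\tau'$ and that none of $\tau,\ldots,\tau'-1$ lies in $O$. Then $\cC_\tau=\cC_{\tau'}$. Pick one word from each class of the collection. By \eqref{radius} their values lie in an interval of length $3\rho_\tau$. A maximal $\rho_{\tau'}$-separated set of these values has at most $3B_{km}(b_\tau,b_{\tau'})$ points, and each mean is within $2\rho_{\tau'}$ of one of them. Hence
\[
\Phi_\tau\leq12B_{km}(b_\tau,b_{\tau'})\,\Phi_{\tau'}.
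\]

Suppose that $\tau\geq\tau_1$ exceeds all elements of $O$. The classes are then singletons, and they have distinct values because $q$ does not have height one. Hence $\Phi_\tau\leq B_{km}(b_\tau,\infty)$.

The integers $\tau\geq\tau_1$ outside $O$ form at most $K+1$ runs. Proposition \ref{scales} therefore gives
\[
\Phi_{\tau_1}\leq12^Ke^{ckm/8}(5\beta^\alpha)^{2Km}.
\]
Now $\cC_{m+\Lambda}=\cC_{\tau_1}$. By \eqref{radius}, the means of the classes of the words counted in (d) are covered by $A'$ intervals of length $\rho_{\tau_1}$, where $A'$ does not depend on $m$. Summing over the values of $g$ and over $i<cm/8$, we find that the number of these words is at most
\[
A'(km+1)\,m\,(2\beta)^{cm/8}\,\Phi_{\tau_1}\leq\exp\Big(m\Big(\frac{3ck}8+\log2+2K\log5+o(1)\Big)\Big).
\]
Here we used $\log q<1$ and $2K\alpha\leq c/8$. By \eqref{klarge} this is at most $e^{ckm/2}$ for large $m$.
\end{proof}

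Put $\Lambda_0=0$ and $m_0=1$. For $j=1,\ldots,J$ in turn, apply Lemma \ref{classes} with $\Lambda=\Lambda_{j-1}$ and with a multiple $m_j$ of $m_{j-1}$ so large that
\begin{equation}\label{mlarge}
2^{k\Lambda_{j-1}}e^{-ckm_j/4}\leq\tfrac12.
\end{equation}
Write $\Lambda_j$ for the resulting $\Lambda'$ and $\cC^j_\tau$ for the partitions. Finally, fix $n\geq2\Lambda_J$ with $\kappa2^n\geq1$. We shall prove that $p+\omega(1-p)$ is attained at length $kn$. From now on $y\in E_\eta$ is fixed.

\subsubsection{Construction of the prefixes}

A \textit{window of level $j$} is a set of block indices $\{s+1,\ldots,s+m_j\}$, where $m_j$ divides $s$ and $0\leq s\leq n-\Lambda_j$. Its \textit{age} at time $t$ is $t-s$. It is \textit{active} at time $t$ if
\[
m_j+\Lambda_{j-1}\leq t-s<\Lambda_j.
\]
An active window of level $j$ lies in $(t-\Lambda_j,t-\Lambda_{j-1}]$. So the windows active at time $t$ are pairwise disjoint and lie among the first $t$ blocks. No window is active at time $0$ or at time $n$.

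Call two words of length $kt$ equivalent if they agree outside the active windows and their restrictions to each active window, of level $j$ and age $\tau$ say, lie in the same class of $\cC^j_\tau$. A \textit{state at time $t$} is an equivalence class $\Omega$. It is a product of fixed digits and of one class for each active window, and $g$ is constant on it. The \textit{position} of a set $\Omega$ of words of length $kt$ is
\[
z(\Omega)=\beta^t(y-\pi(\Omega)).
\]

Let $N=N(\Omega)$ be the number of active windows whose class in the state $\Omega$ splits. By Lemma \ref{classes}(a),
\begin{equation}\label{Nbound}
N(\Omega)\leq2KJ.
\end{equation}
A \textit{move} from $\Omega$ consists of choosing one half of each of these $N$ classes and appending a block $u\in\{0,1\}^k$. There are $2^{N+k}$ moves. Each produces a set $\Omega'$ of $2^{-N}\#\Omega$ words. Labelling the halves by signs $\varepsilon_i=\pm1$, we see from \eqref{split} that
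\begin{equation}\label{move}
z(\Omega')=T_u\Big(z(\Omega)+\sum_{i=1}^N\varepsilon_id_i\Big),\qquad\frac\delta2\beta^{\alpha-1}\leq d_i\leq\frac\delta2,
\end{equation}
where the $d_i$ depend only on $\Omega$.

A window that ceases to be active has a singleton class. So $\Omega'$ lies in a unique state $\Omega''$ at time $t+1$, and we say that the move leads to $\Omega''$. This state is obtained by replacing the fixed word in each newly active window by its class. There is at most one such window of each level, and its class does not split during the next $J$ steps. Thus \eqref{radius} gives
\begin{equation}\label{activate}
|z(\Omega'')-z(\Omega')|\leq J\delta\beta^{-J}\leq\eta/2.
\end{equation}

Call $\Omega$ \textit{rich} if $N(\Omega)\geq cJ/64$. Put $p(\Omega)=p+\alpha(1-p)$ if $\Omega$ is rich, and $p(\Omega)=p$ otherwise. A move is \textit{legal} if
\[
z(\Omega')\in E\qquad\text{and}\qquad g(u)\geq p(\Omega)k.
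\]
By \eqref{activate}, a legal move leads to a state with position in $E_{\eta/2}$.

\begin{lemma}\label{legal}
Suppose that $\Omega$ is the state at time $0$, or a state with $z(\Omega)\in E_{\eta/2}$. Then there are at least $c_12^Ne^{\gamma(p(\Omega))k}$ legal moves from $\Omega$.
\end{lemma}

\begin{proof}
At time $0$ we have $N=0$ and $z(\Omega)=y$, and the claim holds because $p$ is attained at length $k$. So assume that $z(\Omega)\in E_{\eta/2}$. By \eqref{Nbound} and \eqref{move}, $\sum d_i^2\leq KJ\delta^2/2=\eta^2/8$. Let $\mathcal I\subseteq\{1,\ldots,N\}$. By Chebyshev's inequality, at least half of the choices of $(\varepsilon_i)_{i\notin\mathcal I}$ satisfy
\begin{equation}\label{cheb}
y':=z(\Omega)+\sum_{i\notin\mathcal I}\varepsilon_id_i\in E_\eta.
\end{equation}
If $\Omega$ is not rich, take $\mathcal I=\emptyset$. Each choice satisfying \eqref{cheb} extends to at least $e^{\gamma(p)k}$ legal moves, as required.

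Suppose that $\Omega$ is rich, and put $e_i=\beta^{1-\alpha}d_i$. By \eqref{move} and \eqref{Jlarge},
\[
\frac\delta2\leq e_i\leq\frac{c_1\sigma}{2\beta},\qquad\sum_{i=1}^Ne_i^2\geq\frac{cJ}{64}\cdot\frac{\delta^2}4=\sigma^2.
\]
So we can choose $\mathcal I$ with $\sum_{i\in\mathcal I}e_i^2\in[\sigma^2,2\sigma^2]$. Now make three choices:
\begin{itemize}
\item signs $(\varepsilon_i)_{i\notin\mathcal I}$ satisfying \eqref{cheb}, in at least $\frac122^{N-\#\mathcal I}$ ways;
\item a word $u'$ of length $(1-\alpha)k$ with $T_{u'}(y')\in E$ and $g(u')\geq p(1-\alpha)k$, in at least $e^{\gamma(p)(1-\alpha)k}$ ways;
\item an arbitrary concatenation $u''$ of $\alpha k/\ell$ words of $\mathcal A$, in $e^{\theta\alpha k}\beta^\alpha$ ways.
\end{itemize}
The block $u=u'u''$ has $g(u)\geq p(\Omega)k$. Since $S_q\subseteq E$, the remaining signs give a legal move whenever
\[
\sum_{i\in\mathcal I}\varepsilon_ie_i\in T_{u''}^{-1}(S_q)-T_{u'}(y').
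\]
The right side is an interval of length $|S_q|\beta^{-\alpha}$ inside $[-M,M]$. Let the signs on the left be independent and fair. By the Berry--Esseen theorem, the distribution function of the sum differs from that of the Gaussian with the same variance by at most $\max e_i/\sigma\leq c_1/(2\beta)$. So the proportion of successful signs is at least $4c_1\beta^{-\alpha}-c_1\beta^{-1}\geq2c_1\beta^{-\alpha}$. Multiplying the counts proves the lemma, because $(1-\alpha)\gamma(p)+\alpha\theta=\gamma(p(\Omega))$.
\end{proof}

\subsubsection{Rich states occur often}\label{often}

We compare two laws for a sequence of moves through states $\Omega_0,\ldots,\Omega_n$. Under $\PP$ each move is uniform among the legal moves, and under $\QQ$ it is uniform among all moves. Lemma \ref{legal} shows that $\PP$ is well defined. It also shows that the ratio of the probabilities of a given move from $\Omega$ under $\PP$ and under $\QQ$ is at most
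\begin{equation}\label{ratio}
c_1^{-1}2^ke^{-\gamma(p(\Omega))k}\leq2^ke^{-3ck/4}.
\end{equation}
The inequality uses \eqref{klarge} and $\gamma\geq c$.

The sets $\Omega'$ produced by all moves from all states at time $t$ partition $\{0,1\}^{k(t+1)}$. By induction, every state $\Omega$ at time $t$ therefore satisfies
\begin{equation}\label{uniform}
\QQ(\Omega_t=\Omega)=2^{-kt}\#\Omega.
\end{equation}

\begin{lemma}\label{notpoor}
Consider a window of level $j$ at the first time when it is active. With $\PP$-probability at least $\frac12$, its class has at least $2^{cm_j/8}$ elements.
\end{lemma}

\begin{proof}
Write $m=m_j$ and $\tau_0=m+\Lambda_{j-1}$, and let the window be $\{s+1,\ldots,s+m\}$. Condition on $\Omega_s$.

No window that is active at a time $t\leq s+\tau_0$ contains both $s$ and $s+1$. For levels up to $j$ this follows from divisibility. An active window of higher level has all its indices at most $t-\Lambda_j<s$. So for $s\leq t\leq s+\tau_0$ the state is a product $\Omega_t^-\times\Omega_t^+$, where the first factor describes the first $s$ blocks.

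Under $\QQ$ the two factors evolve independently, and the induction that gave \eqref{uniform} applies to the second factor on its own. Thus $\Omega^+_{s+\tau_0}$ is distributed as the equivalence class of a uniformly random word of length $k\tau_0$ that is independent of $\Omega^-_{s+\tau_0}$. Let $w$ consist of the first $m$ blocks of this word. The class of our window is the class $C\in\cC^j_{\tau_0}$ containing $w$.

If all the moves are legal, then
\[
z(\Omega_{s+\tau_0})=\beta^{\tau_0}\big(z(\Omega^-_{s+\tau_0})-\pi(\Omega^+_{s+\tau_0})\big)\in[0,M].
\]
We also have $\pi(\Omega^+_{s+\tau_0})-\pi(C)\in[0,M\beta^{-m}]$, and $|\pi(C)-\pi(w)|\leq\beta^{-m}/2$ by \eqref{radius}. So $\pi(w)$ lies in an interval of length $3M\beta^{-m}$ that depends only on $\Omega^-_{s+\tau_0}$.

By Lemma \ref{classes}(d), the $\QQ$-probability that these $\tau_0$ moves are legal and $\#C<2^{cm/8}$ is at most $2^{-km}e^{ckm/2}$. By \eqref{ratio} and \eqref{mlarge}, the $\PP$-probability is at most
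\[
\big(2^ke^{-3ck/4}\big)^{\tau_0}\,2^{-km}e^{ckm/2}\leq2^{k\Lambda_{j-1}}e^{-ckm/4}\leq\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{boost}]
A window whose class has size $2^i$ on becoming active splits exactly $i$ times before time $n$. There are at least $n/(2m_j)$ windows of level $j$. By Lemma \ref{notpoor},
\[
\E_{\PP}\sum_{t<n}N(\Omega_t)\geq\sum_{j=1}^J\frac n{2m_j}\cdot\frac12\cdot\frac{cm_j}8=\frac{cJn}{32}.
\]
States that are not rich contribute at most $cJn/64$ to the sum. By \eqref{Nbound}, the expected number of rich states is at least $cn/(128K)=2\kappa n$. Let $G$ be the event that at least $\kappa n$ of $\Omega_0,\ldots,\Omega_{n-1}$ are rich. Then $\PP(G)\geq\kappa$.

Put $p^*=p+2\omega(1-p)$. On $G$ we have $\sum_{t<n}p(\Omega_t)\geq p^*n$. No window is active at time $n$, so $\Omega_n$ consists of a single word $w$, and legality of the last move gives $T_w(y)\in E$. On $G$ this word has $g(w)\geq p^*kn$. The left side of \eqref{ratio} and the identity \eqref{uniform} show that, for each $w$,
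\[
\PP\big(G\cap\{\Omega_n=\{w\}\}\big)\leq c_1^{-n}2^{kn}e^{-\gamma(p^*)kn}\cdot2^{-kn}.
\]
Therefore the number of words $w$ that arise on $G$ is at least
\[
\kappa c_1^ne^{\gamma(p^*)kn}\geq\kappa2^ne^{\gamma(p+\omega(1-p))kn}\geq e^{\gamma(p+\omega(1-p))kn},
\]
where we used \eqref{klarge}. As $y\in E_\eta$ was arbitrary, $p+\omega(1-p)$ is attained at length $kn$.
\end{proof}

\subsubsection{Construction of generic expansions}

Let $h(\mu)\geq\log q$ and $\epsilon\in(0,1)$. Put $\mu'=(1-\frac\epsilon2)\mu+\frac\epsilon2\mu_0$, where $\mu_0$ is the fair Bernoulli measure. Then $h(\mu')\geq h(\mu)$ and $h(\mu')>\log q$. A word that is $\frac\epsilon2$-typical for $\mu'$ is $\epsilon$-typical for $\mu$. So by \eqref{types} there is $\ell\geq\epsilon^{-2}$ such that the set $\mathcal A$ of words of length $\ell$ that are $\epsilon$-typical for $\mu$ has
\[
\theta>\max\{0,\ h(\mu)-\log q-\epsilon\}.
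\]
By Proposition \ref{boost}, some $p\geq1-\epsilon$ is attained at some length $k(\epsilon)$. Since $\theta<1$, we have $\gamma(p)\geq h(\mu)-\log q-2\epsilon$. Thus each $y\in E$ has a nonempty set $\mathcal W_\epsilon(y)$ of words of length $k(\epsilon)$ such that:
\begin{itemize}
\item $\#\mathcal W_\epsilon(y)\geq\exp\big((h(\mu)-\log q-2\epsilon)k(\epsilon)\big)$;
\item each of these words maps $y$ into $E$;
\item in each of them, every $v$ with $|v|\leq1/\epsilon$ has frequency within $3\epsilon$ of $\mu([v])$.
\end{itemize}
In the last item, the three errors come from pieces in $\mathcal A$, from pieces outside $\mathcal A$, and from occurrences that straddle two pieces.

Let $x\in I_q\setminus U_q$, and begin with a word that maps $x$ into $S_q\subseteq E$. For $i=2,3,\ldots$, perform $i\cdot k(\frac1{i+1})$ rounds. In each round append a uniformly random word of $\mathcal W_{1/i}(y)$, where $y\in E$ is the current image of $x$.

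Every resulting sequence is an expansion of $x$. The length of a round is asymptotically negligible compared with the length already constructed. So every resulting sequence is $\mu$-generic, and each cylinder of length $n$ has probability at most $\exp(-(h(\mu)-\log q-o(1))n)$. This proves (2), and the mass distribution principle gives \eqref{dim}.

\subsection{Proof that (2) implies (1)}

There are uncountably many Bernoulli measures with entropy at least $\log q$, and a sequence is generic for at most one of them. So (2) implies that every $x\in I_q\setminus U_q$ has uncountably many expansions. Hence $q\notin\cB_2\cup\cB_{\aleph_0}$.

Suppose that $q$ has height one. Take different words $w,w'$ of equal length and equal value. Then $u=ww'$ and $u'=w'w$ are different words with the same length, value and digit sum. Let $\mu$ be a Bernoulli measure with $h(\mu)=\log q$. As $\mu([u])>0$, there is $b>0$ such that, for all small $\epsilon$, each $\epsilon$-typical word of length $n$ contains at least $bn$ disjoint occurrences of $u$.

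Replacing any subset of these occurrences by $u'$ produces at least $2^{bn}$ words with the same value. All of them have digit sum within $\epsilon n$ of $\mu([1])n$. If $\epsilon$ is small and $n$ is large, at most $q^n2^{bn/2}$ words have such a digit sum. So the $\epsilon$-typical words of length $n$ take at most $q^n2^{-bn/2}$ values, and the set of $x$ with such a prefix has measure at most $M2^{-bn/2}$. By the Borel--Cantelli lemma, almost every $x\in S_q$ has no $\mu$-generic expansion. This contradicts (2) and completes the proof of Theorem \ref{main}.

\section{General results}\label{general}

\subsection{Bases below the Komornik--Loreti constant}

Glendinning and Sidorov \cite{GS} proved that for $q<q_{KL}$ every unique expansion is eventually periodic; see also \cite{Sid03}.

\begin{proof}[Proof of Corollary \ref{KLcor}]
A number of height one is an algebraic integer. It remains to show that every $q<q_{KL}$ in $\cB_2\cup\cB_{\aleph_0}$ is an algebraic integer too.

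Choose $x$ such that $\Sigma_q(x)$ is countable and has at least two elements. This set is compact, so its isolated points are dense in it, and there are at least two of them. An isolated expansion ends with a unique expansion, so it is eventually periodic. Subtracting two isolated expansions gives
\[
1+\sum_{i\geq1}f_iq^{-i}=0,
\]
where $(f_i)$ is an eventually periodic sequence of integers, say with period $r$. Multiplying by $1-q^{-r}$ and by a power of $q$ gives a monic integer equation for $q$.

The statement about normal expansions is Theorem \ref{main} for the fair Bernoulli measure. The last statement holds because $U_q=\{0,M\}$ below the golden ratio \cite{EJK}.
\end{proof}

\subsection{Optimality and digit frequencies}

The following standard count shows that neither the entropy threshold in Theorem \ref{main} nor the bound \eqref{dim} can be improved.

\begin{prop}\label{optimal}
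Let $q\in(1,2)$ and let $\mu$ be shift-invariant. For almost every $x$, the set $\Sigma_q(x,\mu)$ is empty if $h(\mu)<\log q$, and has Hausdorff dimension at most $(h(\mu)-\log q)/\log2$ otherwise.
\end{prop}

\begin{proof}
Given $\zeta>0$, use \eqref{types} to choose $\epsilon$ with $t_n(\mu,\epsilon)\leq e^{(h(\mu)+\zeta)n}$ for large $n$. A word of length $n$ is a prefix for a set of $x$ of measure $Mq^{-n}$. By Markov's inequality and the Borel--Cantelli lemma, almost every $x$ has at most $q^{-n}e^{(h(\mu)+2\zeta)n}$ prefixes of length $n$ that are $\epsilon$-typical, for all large $n$. All long prefixes of a $\mu$-generic sequence are $\epsilon$-typical. Letting $\zeta\to0$ along a sequence proves both claims.
\end{proof}

For the bases in Theorem \ref{main} we can now say exactly which digit frequencies are available to every number. This is the problem studied in \cite{BakerDigit,BakerExc}.

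\begin{cor}
Suppose that $q$ satisfies the conditions of Theorem \ref{main}, and let $p\in[0,1]$. Every $x\in I_q\setminus U_q$ has an expansion in which the digit $1$ has frequency $p$ if and only if
\[
-p\log p-(1-p)\log(1-p)\geq\log q.
\]
\end{cor}

\begin{proof}
For sufficiency, apply Theorem \ref{main} to a Bernoulli measure. For necessity, repeat the proof of Proposition \ref{optimal} with the words of length $n$ whose digit sum is within $\epsilon n$ of $pn$.
\end{proof}

In base $3/2$ these frequencies form an interval with endpoints close to $0.1403$ and $0.8597$.

\subsection{Growth rates and Bernoulli convolutions}

Let $\mathcal N_n(x)$ be the number of words of length $n$ that begin an expansion of $x$. Its growth was studied in \cite{FS,Baker12}. Let $\nu_q$ be the Bernoulli convolution, that is, the law of $\sum a_iq^{-i}$ for independent fair digits.

\begin{thm}
Suppose that $q$ satisfies the conditions of Theorem \ref{main}, and let $x\in I_q\setminus U_q$. Then $\mathcal N_n(x)\geq(2/q)^{n-o(n)}$. If $q$ is also algebraic, for instance if $q<q_{KL}$ is rational, then
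\[
\lim_{n\to\infty}\mathcal N_n(x)^{1/n}=\frac2q,\qquad\dim_H\Sigma_q(x)=1-\log_2q,
\]
and $\nu_q$ has local dimension $1$ at $x$.
\end{thm}

\begin{proof}
By \eqref{dim}, $\dim_H\Sigma_q(x)\geq1-\log_2q$. Lower box dimension is at least Hausdorff dimension, which gives the first claim.

If $q$ is algebraic and does not have height one, then the values of distinct words of equal length are exponentially separated \cite{Garsia}. In this case Shmerkin \cite{Shmerkin} proved that for each $\epsilon>0$ there is $C_\epsilon$ with $\nu_q([x-r,x+r])\leq C_\epsilon r^{1-\epsilon}$ for all $x$ and all $r\in(0,1)$. This bound is also applied to sets of codings in \cite{SX}. Hence
\[
q^{-n-o(n)}\leq2^{-n}\mathcal N_n(x)\leq\nu_q\big([x-Mq^{-n},x+Mq^{-n}]\big)\leq q^{-n+o(n)},
\]
and the remaining claims follow.
\end{proof}

\section{Open questions}\label{open}

Our method does not settle the following problems.

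\begin{itemize}
\item Suppose that $q<\frac{1+\sqrt5}2$ has height one but is not a Pisot number. Does every $x\in(0,M)$ have a universal expansion, or even a normal one? The obstruction found above concerns measures whose entropy is close to $\log q$.
\item Do the gaps between consecutive sums of distinct nonnegative powers of $q$ tend to zero for every non-Pisot $q<\frac{1+\sqrt5}2$? See \cite{EJK,AK,Feng}. Our construction controls the digits at most positions, whereas this question requires control at a prescribed position.
\item Suppose that $q\in\cB_2\cup\cB_{\aleph_0}$ does not have height one. Does every $x$ with $\dim_H\Sigma_q(x)>0$ have a normal expansion?
\end{itemize}

\end{document}
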